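# Entropy of liquids from a single equilibrium state: convergent upper and lower bounds from positions and forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** First-principles entropies of liquids are usually obtained either by integration along a path of simulations, or from one simulation through a model of uncontrolled accuracy. It is shown here that neither the path nor the model is necessary. The positions and forces stored at one temperature and volume give an upper and a lower bound on the absolute entropy of any classical liquid or mixture. The gap between the bounds is a measurable least-squares residual plus an explicit remainder, and its infimum is zero. For bounded short-range interactions and a bounded structure factor, trial functions of range $\lambda$ reduce the gap per atom to $O(\lambda^{-3/4}\ln\lambda)$, uniformly in the cell size. A lower bound in closed form is also derived from the velocity spectrum and the pair distribution function. For a confined system, it shows that the classical phonon entropy of the velocity spectrum never exceeds the true entropy, with equality only for harmonic potentials. All results are analytical.

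## I. INTRODUCTION

Predicting the phase equilibria and reactions of a liquid requires its free energy. First-principles molecular dynamics (FPMD) gives the internal energy $U$ and the pressure as simple averages, but not the entropy $S$. Shirai, Momida, Sato, and Hyun [1] obtained the entropy of liquid Na from

$$S(T)=\int_0^T \frac{C(T')}{T'}\,dT', \tag{1}$$

with the specific heat taken from adiabatic simulations. This requires a scan from the cold crystal through melting. In a finite cell the transition is smeared, and its error is inherited by every liquid state. They identified this as the main technical problem of their method.

Integration from a reference fluid avoids melting but needs simulations of other Hamiltonians [2]. Particle insertion needs new energy calculations. Reweighting to a fitted potential can use stored data, but it is an exponential average that deteriorates as the cell grows.

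Much effort has therefore gone into formulas that use one trajectory. These include truncated correlation expansions [3], the two-phase model and its refinements [4–6], and a phonon entropy supplemented by neighbor statistics [7]. None of them bounds its own error. Schlitter and Massarczyk [8] proposed that the phonon formula is a lower limit for finite systems, but their argument assumes a mixture of states, each with its own normal modes. Diffusion models give upper bounds on the entropy of sampled data [9], and stochastic interpolants give estimates [10]. Neither tells how far the result is from the true value.

This paper supplies the missing lower bound and proves that the two sides meet. To my knowledge, these are the first convergent two-sided bounds for a liquid that consist of ordinary averages over its own stored positions and forces.

Several ingredients are known. The starting identity is de Bruijn's [11], and the upper bound is that of Ref. [9]. Forces have been used to reduce the noise in training diffusion models [12], in the spirit of zero-variance estimators [13]. Entropy has been bounded along the heat flow by means of Stein kernels [14]. For lattice models, two-sided bounds from one simulation go back to Schlijper and Smit [15].

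Section II derives the main results, Eqs. (11), (15), (16), and (17). Section III collects published figures for comparison, Sec. IV evaluates examples, and Sec. V concludes.

## II. THEORY OF ENTROPY BOUNDS

### A. Position–force approach

*General formulation.* Consider $N$ classical atoms in a periodic cubic cell of volume $V$, with $N_\alpha$ atoms of species $\alpha$ and mass $M_\alpha$. Set $k_B=1$, $\beta=1/T$, $\rho=N/V$, and $n=3N$. The Born–Oppenheimer energy $\Phi$ is any smooth function invariant under translations and under exchanges of like atoms. The nuclear repulsion is understood to be rounded off at thermally inaccessible distances.

In the coordinates $x_j=(\beta M_j)^{1/2}\mathbf R_j$, the canonical density is $p(x)\propto e^{-\beta\Phi}$, and the adiabatic motion is

$$\dot x=v,\qquad \dot v=f(x)=\nabla\ln p(x). \tag{2}$$

Thus $f$ is the rescaled force. In equilibrium, $v$ is a standard Gaussian vector independent of $x$.

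Now displace a stored configuration by an independent standard Gaussian vector $z$,

$$y=x+\sqrt t\,z, \tag{3}$$

with $y$ folded into the cell. No energy or force is ever evaluated at $y$. Brackets $\langle\cdot\rangle$ denote the average over the ensemble and the random numbers.

Let $p_t$ be the density of $y$, and let $D(t)\ge0$ be its relative entropy with respect to the uniform density. Then $S=S_{\rm id}-D(0)$, where

$$S_{\rm id}=\sum_\alpha\left[N_\alpha\ln(V/\Lambda_\alpha^3)+\tfrac32N_\alpha-\ln N_\alpha!\right]$$

and $\Lambda_\alpha$ is the thermal wavelength. Define $\sigma=\nabla\ln p_t$ and $J(t)=\langle|\sigma(y)|^2\rangle$. Since $\partial_tp_t=\frac12\nabla^2p_t$, integration by parts gives $dD/dt=-J/2$. For every $\tau>0$, therefore,

$$S=S_{\rm id}-\frac12\int_0^{\tau^2}J(t)\,dt-D(\tau^2). \tag{4}$$

Differentiating either factor of the convolution $p_t$ gives the known conditional averages

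$$\sigma(y)=\langle f(x)\mid y\rangle=-t^{-1/2}\langle z\mid y\rangle. \tag{5}$$

It remains to bound $D(\tau^2)$ and $J(t)$ by measurable quantities.

*Remainder.* Let $k_\alpha(\mathbf r)$ be the periodized Gaussian density with variance $\ell_\alpha^2=\tau^2/\beta M_\alpha$ in each direction. Let $g^{(2)}_\alpha(\mathbf r)/V$ be the probability density of the separation of two distinct $\alpha$ atoms, and let $b_\alpha=k_\alpha*g_\alpha^{(2)}$ be the convolution. Then

$$D(\tau^2)\le\Delta(\tau)\equiv\sum_\alpha\sum_{m=1}^{N_\alpha}\int k_\alpha\ln\frac{Vk_\alpha+(m-1)b_\alpha}{m}\,d\mathbf r. \tag{6}$$

The derivation reveals the atoms one at a time, as in the entropy proof of Bregman's theorem [16]. Take one species. For a mixture, the same steps apply to each species, with all variables of the other species added to the conditions.

Let $\mathbf Y_j$ be the displaced positions in real space and $h$ the differential entropy. The chain rule gives

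$$D(\tau^2)=N\ln V-\sum_m h(\mathbf Y_m\mid\mathbf Y_{m+1},\dots,\mathbf Y_N).$$

Each conditional entropy can only decrease if one also conditions on $\mathbf R_{m+1},\dots,\mathbf R_N$ and on the unordered set $\{\mathbf R_1,\dots,\mathbf R_m\}$. By exchange symmetry, $\mathbf R_m$ is then equally likely to be any point of this set. Hence

$$D(\tau^2)\le\sum_m\Big\langle\ln\Big[\frac Vm\sum_{j\le m}k(\mathbf r+\mathbf R_m-\mathbf R_j)\Big]\Big\rangle,$$

where $\mathbf r=\mathbf Y_m-\mathbf R_m$ has density $k$ and is independent of the configuration. At fixed $\mathbf r$, each term $Vk(\mathbf r+\mathbf R_m-\mathbf R_j)$ with $j<m$ has average $b(\mathbf r)$. Jensen's inequality now gives Eq. (6). As $\tau\to\infty$, both $Vk$ and $b$ tend uniformly to 1, so $\Delta\to0$.

For one species the decay can be made explicit. Let $\mathcal S_q$ be the structure factor, and let $s_*\ge1$ bound it for all $\mathbf q\ne0$. By Parseval's relation, the $k$-weighted mean of the argument of the logarithm in Eq. (6) is

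$$1+\frac1m\sum_{\mathbf q\ne0}e^{-\ell^2q^2}\Big[1+\frac{m-1}{N-1}(\mathcal S_q-1)\Big].$$

The square bracket is at most $s_*$. Using Jensen's inequality again and bounding the sum over $m$ by an integral gives

$$\frac\Delta N\le\int_0^1\ln\Big(1+\frac\epsilon u\Big)du\le\epsilon\Big[1+\ln\Big(1+\frac1\epsilon\Big)\Big],\qquad \epsilon=\frac{s_*}{N}\sum_{\mathbf q\ne0}e^{-\ell^2q^2}. \tag{7}$$

Here $\epsilon$ is at most a numerical constant times $s_*/\rho\ell^3$.

*Two-sided bounds.* At each $t$, choose a square-integrable trial vector $\phi(y)$ and a trial matrix $A(y,z)$. Each $A_{ab}$ must be continuously differentiable in $z_b$, and it and this derivative must be bounded by a polynomial in $z$. Define

$$W_a=\frac1{\sqrt t}\Big\{-z_a+\sum_{b=1}^n\Big[\big(z_b+\sqrt t\,f_b(x)\big)A_{ab}-\frac{\partial A_{ab}}{\partial z_b}\Big]\Big\}, \tag{8}$$

where the derivative is taken at fixed $y$. Only the stored force enters. The choices $A=0$ and $A=1$ give $W=-z/\sqrt t$ and $W=f$, respectively.

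The joint density of $(y,z)$ is $\nu\propto p(y-\sqrt t z)e^{-|z|^2/2}$. The square bracket in Eq. (8) equals $-\nu^{-1}\partial(\nu A_{ab})/\partial z_b$, whose average at fixed $y$ vanishes. With Eq. (5), this gives $\langle W\mid y\rangle=\sigma(y)$ for every $A$. Consequently,

$$\langle|W|^2\rangle=J+\langle|W-\sigma|^2\rangle,\qquad \langle2W\cdot\phi-|\phi|^2\rangle=J-\langle|\phi-\sigma|^2\rangle. \tag{9}$$

These identities still hold if $A$ and $\phi$ depend on random labels generated from $y$ alone, because such labels carry no further information on $z$.

Define

$$\begin{aligned}S_-&=S_{\rm id}-\Delta(\tau)-\frac12\int_0^{\tau^2}\langle|W|^2\rangle\,dt,\\ S_+&=S_{\rm id}-\frac12\int_0^{\tau^2}\langle2W\cdot\phi-|\phi|^2\rangle\,dt.\end{aligned} \tag{10}$$

Equations (4), (6), and (9) give, for all trial functions,

$$\boxed{\,S_-\le S\le S_+,\qquad S_+-S_-=\Delta(\tau)+\frac12\int_0^{\tau^2}\langle|W-\phi|^2\rangle\,dt.\,} \tag{11}$$

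Because $W$ is affine in $A$, minimizing the gap over a finite basis is a linear least-squares problem. A poor basis widens the interval but does not invalidate it.

*Exactness.* The infimum of the gap is zero, so that $\sup S_-=S=\inf S_+$.

To prove this, fix $t>0$ and suppose that $\xi\in L^2(\nu)$ is orthogonal to $\nu^{-1}\partial(\nu B)/\partial z_b$ for all $b$ and all smooth $B$ of compact support. Since $\nu$ is smooth and positive, $\nu B$ ranges over all test functions. Hence $\nabla_z\xi=0$ as a distribution, and $\xi$ depends on $y$ only.

The sums in Eq. (8) are therefore dense among the functions with zero mean at fixed $y$. By Eq. (5), $z_a+\sqrt t\,\sigma_a$ is such a function. So for any $\eta>0$ there is an $A$ with $\langle|W-\phi|^2\rangle<\eta$, where $\phi=\sigma$.

For these fixed smooth functions the residual is continuous in $t$, so it stays below $\eta$ in a neighborhood of $t$. Near $t=0$ the same is achieved by $A=1$ and $\phi=f(y)$, or a sufficiently close smooth approximation to it. Finitely many neighborhoods cover $[0,\tau^2]$, and the gap is then at most $\Delta+\eta\tau^2/2$. Choosing first $\tau$ large and then $\eta$ small completes the proof.

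### B. Bound from the velocity spectrum

*General formulation.* The motion of the atoms gives a bound on $J$ that needs no trial function. Define the normalized velocity autocorrelation and its spectrum by

$$\psi(s)=\frac1n\langle v(s)\cdot v(0)\rangle=\int_0^\infty g(\omega)\cos\omega s\,d\omega.$$

This $g$ is the phonon density of states used in Ref. [1]. It may contain delta functions, including one at $\omega=0$. For every potential,

$$J(t)\le n\int_0^\infty g(\omega)\frac{\omega^2}{1+t\omega^2}\,d\omega. \tag{12}$$

To derive this, let $u(x)$ be the average of $\sigma(x+\sqrt t z)$ over $z$. Equation (5) gives $J=\langle f\cdot\sigma(y)\rangle=\langle f\cdot u\rangle$.

By Gaussian integration by parts, the average of $\sigma_az_b$ over $z$ is $\sqrt t\,\partial_bu_a$. The functions $1,z_1,\dots,z_n$ are orthonormal, so Bessel's inequality yields

$$J\ge\langle|u|^2\rangle+t\sum_{a,b}\langle(\partial_bu_a)^2\rangle.$$

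This static step is closely related to the optimized Bayesian Cramér–Rao bound [17].

The gradient term can now be expressed through the dynamics. Along an adiabatic trajectory, $\dot u_a=\sum_bv_b\partial_bu_a$. Since $v$ is independent of $x$ with unit covariance, $\langle|\dot u|^2\rangle=\sum_{a,b}\langle(\partial_bu_a)^2\rangle$. Write the time derivative as $i\mathcal L$, where the Liouville operator $\mathcal L$ is self-adjoint in the equilibrium scalar product. Then

$$J\ge\|u\|^2+t\|\mathcal Lu\|^2=\|(1+t\mathcal L^2)^{1/2}u\|^2. \tag{13}$$

Newton's equation reads $f=i\mathcal Lv$. The Cauchy–Schwarz inequality and Eq. (13) give

$$J=\langle f\cdot u\rangle\le\|(1+t\mathcal L^2)^{-1/2}\mathcal Lv\|\,\sqrt J.$$

The spectral measure of $|\mathcal L|$ in the vector $v$ is $ng(\omega)d\omega$. Squaring therefore proves Eq. (12). No phonon eigenstates or lifetimes were assumed.

*Solid case.* Consider $n$ distinguishable coordinates confined in $\mathbb R^n$, as in an anharmonic lattice or molecule. Let $\Phi$ be smooth and bounded below, with $\langle|x|^2\rangle$ and $\langle|f|^2\rangle$ finite. The proof of Eq. (12) is unchanged, since $u$ is smooth and Bessel's inequality makes $u$ and $\dot u$ square integrable.

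De Bruijn's identity now reads $h(x)=h(y)-\frac12\int_0^tJ$. Also, $h(y)\ge h(y\mid x)=\frac n2\ln(2\pi et)$. Thus

$$h(x)\ge\frac n2\ln(2\pi e)-\frac n2\int g(\omega)\ln(\omega^2+t^{-1})\,d\omega. \tag{14}$$

The full entropy is $S=h(x)+\frac n2\ln(2\pi e)-n\ln(2\pi\hbar\beta)$. Letting $t\to\infty$ by monotone convergence gives

$$\boxed{\,S\ge S_{\rm ph}\equiv n\int g(\omega)\,[1-\ln(\beta\hbar\omega)]\,d\omega.\,} \tag{15}$$

This proves the classical form of the proposal in Ref. [8] for arbitrary anharmonicity.

Harmonic potentials give equality. Conversely, equality requires Eq. (12), and hence Bessel's inequality, to be an equality for almost every $t$. Then $\sigma(x+\sqrt tz)$ is affine in $z$, so $p_t$ is Gaussian. Dividing characteristic functions shows that $p$ is Gaussian, that is, $\Phi$ is harmonic.

*Liquid case.* In the periodic cell, inserting Eqs. (6) and (12) into Eq. (4) gives, for every $\tau>0$,

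$$\boxed{\,S\ge S_{\rm id}-\Delta(\tau)-\frac n2\int g(\omega)\ln(1+\omega^2\tau^2)\,d\omega.\,} \tag{16}$$

Diffusion is included without dividing the spectrum into gas and solid parts. The subtracted spectral term can also be written as

$$n\int_0^\infty[1-\psi(s)]\,e^{-s/\tau}\,\frac{ds}{s}.$$

Since $|\psi|\le1$, times beyond $s_{\max}$ contribute at most $2n(\tau/s_{\max})e^{-s_{\max}/\tau}$. Equation (12) may also replace $\langle|W|^2\rangle$ in $S_-$ at any $t$ where it is smaller.

### C. Locality in large cells

*Statement.* Exactness would be of little use if the trial functions had to couple all $N$ atoms. For one species, assume the following.

- (a) The force on an atom depends only on the atoms within a distance $r_c$.
- (b) For any division of the atoms into groups $I$ and $K$, the interaction $\Phi_{\rm int}=\Phi(x_I,x_K)-\Phi(x_I)-\Phi(x_K)$ is at most $\varepsilon_0$ in magnitude per $I$–$K$ pair closer than $r_c$.
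- (c) $\mathcal S_q\le s_*$ for $\mathbf q\ne0$.

Conditions (a) and (b) cover bounded pair potentials with a cutoff, and sums of bounded many-body site energies with a cutoff. Choose units with $r_c=\beta M=1$, so that $\ell=\tau$. Below, $C$ denotes constants depending only on $\beta\varepsilon_0$, $\rho$, and $s_*$.

Tile the cell with cubes $Q$ of side $\lambda\ge2$. Add to each $y_j$ a further Gaussian displacement of variance $\tau^2-t$, and group the atoms by the cube in which they land. These labels are generated from $y$ alone.

Call the trial functions *local* if $A$ is block diagonal in the groups and, for each group $I$:

- $\phi_I$ depends only on $y_I$;
- the block of $A$ depends only on $y_I$, $z_I$, and the positions of the other atoms within $\lambda+1$ of a point of $y_I$.

With $\tau=\lambda^{1/4}$, there are local trial functions such that, for every cell size,

$$\boxed{\,(S_+-S_-)/N\le C\lambda^{-3/4}\ln\lambda.\,} \tag{17}$$

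The derivation adapts to a continuum fluid the boundary-information idea of Ref. [18] and the thermal area law of Ref. [19].

*Reduction to a mutual information.* Fix $Q$. Let $I$ be its group and $K$ the other atoms. Put $w=-z_I/\sqrt t$ and

$$\phi_I=\langle w\mid I,y_I\rangle,\qquad\mu=\langle w\mid I,y_I,x_K\rangle.$$

Let $\chi_s(\mathbf r)$ be the probability that a Gaussian step of variance $s$ from $\mathbf r$ ends in $Q$, and write $\chi=\chi_{\tau^2}$.

Given $I$, the density of $(y_I,x_K)$ is proportional to $H_tq_t$. Here $H_t=\prod_{i\in I}\chi_{\tau^2-t}(y_i)$, and $q_t$ is obtained from $p\prod_{j\in K}[1-\chi(x_j)]$ by heat flow in the $I$ variables. As in Eq. (5), $\mu=\nabla_I\ln q_t$ and $\phi_I=\nabla_I\ln\int q_t\,dx_K$.

Because $H_t$ solves the backward heat equation, the densities of $y_I$ with and without conditioning on $x_K$ both obey

$$\partial_t\varrho=\tfrac12\nabla^2\varrho-\nabla\cdot(\varrho\nabla\ln H_t).$$

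The relative entropy of two solutions $\varrho,\varrho'$ decreases at the rate $\frac12\int\varrho\,|\nabla\ln(\varrho/\varrho')|^2$. Here $\nabla\ln(\varrho/\varrho')=\mu-\phi_I$. Averaging and integrating over $t$ gives

$$\frac12\int_0^{\tau^2}\langle|\mu-\phi_I|^2\rangle\,dt\le\mathcal I, \tag{18}$$

where $\mathcal I$ is the mutual information of $x_I$ and $x_K$ given $I$.

*Surface estimate.* Given $I$, the joint density of $x_I$ and $x_K$ is $e^{-\beta\Phi_{\rm int}}$ times a function of $x_I$ and a function of $x_K$. Add to $\mathcal I$ the reversed relative entropy, which is nonnegative. The one-sided factors cancel, leaving

$$\mathcal I\le\beta\big(\langle\Phi_{\rm int}\rangle_{\rm prod}-\langle\Phi_{\rm int}\rangle\big),$$

where "prod" refers to the product of the two marginals at given $I$, averaged over $I$.

Divide the cell into small cubes $c$ with side between 1 and 2. Let $n_c=n_c^I+n_c^K$ count their atoms. By (c) and Parseval's relation, the variance of $n_c$ is at most $s_*\rho|c|$, so $\langle n_c^2\rangle\le C$. It follows that

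$$\langle(n_c^I)^2\rangle\le\langle n_cn_c^I\rangle\le C\sup_c\chi,\qquad\langle(n_c^K)^2\rangle\le C\sup_c(1-\chi).$$

Interacting pairs lie in equal or adjacent small cubes, written $c\sim c'$. The joint and product distributions have the same marginals, so (b) and the Cauchy–Schwarz inequality give

$$\mathcal I\le C\sum_{c\sim c'}\Big[\sup_c\chi\;\sup_{c'}(1-\chi)\Big]^{1/2}\le C\lambda^2\tau. \tag{19}$$

The last step holds because $1\le\tau\le\lambda$ and the summand decays as a Gaussian, on the scale $\tau$, with the distance from the surface of $Q$.

*Removal of distant atoms.* Let $\Gamma$ be the event that $\sqrt t\,|z_i|<\lambda$ for all $i\in I$. Define $W'=\langle w\mid I,y_I,x_K,\Gamma\rangle$ on $\Gamma$, and $W'=w$ elsewhere.

On the connected set $\Gamma$, the conditional density of $z_I$ has logarithmic gradient $-z_I-\sqrt tf_I$. By (a), this involves only local variables. The density argument of Sec. II A, applied on $\Gamma$ with those variables as parameters, shows that local matrices $A$ approximate $W'$ arbitrarily well in mean square. On an arbitrarily short initial interval of $t$, one may take $A=1$.

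The average of $W'$ given $(I,y_I,x_K)$ is $\mu$. Hence

$$\langle|W'-\phi_I|^2\rangle=\langle|\mu-\phi_I|^2\rangle+\tfrac12\langle|W'-W''|^2\rangle, \tag{20}$$

where $W''$ is a conditionally independent copy of $W'$. The last difference vanishes when both copies lie in $\Gamma$. By the Hölder and conditional Jensen inequalities,

$$\langle|W'-W''|^2\rangle\le[2\Pr(\Gamma^c)]^{1/4}\,\langle|I|^2\rangle^{1/4}\,\Big\langle16\sum_{i\in I}|w_i|^4\Big\rangle^{1/2}.$$

Translation invariance makes the event $i\in I$ independent of $z_i$. Therefore $\langle\sum_{i\in I}|w_i|^4\rangle=15\rho\lambda^3/t^2$ and $\Pr(\Gamma^c)\le C\lambda^3e^{-\lambda^2/4t}$. By (c), the variance of $|I|$ is at most $(1+s_*)\rho\lambda^3$, so $\langle|I|^2\rangle\le C\lambda^6$. The last term of Eq. (20) is thus at most $C\lambda^{15/4}t^{-1}e^{-\lambda^2/16t}$.

Integrate over $t$, sum over the $N/\rho\lambda^3$ cubes, and use Eqs. (7), (11), (18), and (19). The result is

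$$\frac{S_+-S_-}{N}\le C\Big[\frac{\ln2\tau}{\tau^3}+\frac\tau\lambda+\lambda^{3/4}e^{-\lambda^2/16\tau^2}\Big].$$

Setting $\tau=\lambda^{1/4}$ proves Eq. (17).

### D. Calculation conditions

The bounds are exact at finite $N$ for canonical averages. Equation (11) needs only canonical snapshots with their forces. Equations (15) and (16) need adiabatic segments started from canonical initial conditions. A single constant-energy run introduces the usual ensemble correction [20].

The trial functions should be fitted on one part of the data and evaluated on an independent part. They and their derivatives should be kept bounded, so that the sampling variance is controlled by the fourth moment of the force.

If $\Phi$ is the finite-temperature electronic free energy, the mean electronic entropy is added to both bounds. The same run supplies $U$ and the pressure, so the Helmholtz and Gibbs energies are bracketed without experimental thermal-expansion data.

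## III. REVIEW OF PUBLISHED DATA

For Na with $N=128$, the two extrapolations in Ref. [1] give latent heats of 190 and 340 K per atom. At $T_m=371$ K, they differ by $0.40\,k_B$ per atom in the melting entropy. This quantity does not enter Eq. (11).

Buarque, Gascon, and Pascal [6] compared five spectral functionals on 43 Lennard-Jones liquid states. The root-mean-square errors were $0.10$–$0.33\,k_B$ per atom, with biases of both signs. An independent equation of state was needed to detect these errors, whereas the gap in Eq. (11) is obtained from the run itself.

For liquid Al at 1000 K, the phonon and electronic entropies of Hong and Liu [7] sum to 64.7 J K⁻¹ mol⁻¹, against the experimental 73.4. The deficit is about $1\,k_B$ per atom.

## IV. ANALYTICAL RESULTS

### A. Solid state

Applying Jensen's inequality to Eq. (15) replaces the spectrum by its root-mean-square frequency and recovers Stam's inequality [11]. The gain from keeping the whole spectrum can be seen for $\beta\Phi=x^4$, which has no harmonic part.

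An orbit of reduced energy $E$ is a Jacobi cn function with fundamental frequency $1.6944E^{1/4}$. Its odd harmonics $j$ carry velocity weights proportional to $j^2\,\mathrm{sech}^2(j\pi/2)$, which give a mean $\ln j$ of 0.0199. The velocity-weighted distribution of $E$ is proportional to $E^{3/4}e^{-E}$, which gives a mean $\ln E$ of 0.2475. Therefore $\int g\ln\omega\,d\omega=0.609$.

| Configurational entropy $h(x)$ | Value |
|---|---|
| Exact, $\frac14+\ln\int e^{-x^4}dx$ | 0.845 |
| Eq. (14) as $t\to\infty$ | 0.810 |
| Stam's inequality | 0.719 |

### B. Liquid state

For an ideal gas, $\psi=1$ and Eq. (16) becomes exact as $\tau\to\infty$. In general, Eq. (16) can be rewritten as

$$S\ge n\int g(\omega)\Big[1-\ln\big(\beta\hbar\sqrt{\omega^2+\tau^{-2}}\big)\Big]d\omega-\Delta_{\rm ex}, \tag{21}$$

with $\Delta_{\rm ex}=\Delta-S_{\rm id}+n[1+\ln(\tau/\beta\hbar)]$. This term is nonnegative, as is seen by dropping $b_\alpha$ in Eq. (6) and noting that periodizing a Gaussian cannot raise its entropy.

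The phonon formula thus survives in a liquid as an inequality, with shifted frequencies and a deduction for the exchange of like atoms. The right-hand side never exceeds $S_{\rm ph}$. The Al data in Sec. III therefore suggest that it lies $1\,k_B$ per atom or more below $S$ for liquid metals. High accuracy must come from Eq. (11).

For the Na cell of Ref. [1], $N=128$ and the molar volume is 24.84 cm³, so the side is 17.41 Å. Take $\ell=9$ Å and the trivial bound $s_*=N$. Equation (7) gives $\epsilon=1.6\times10^{-4}$ and

$$\Delta/N<0.002\,k_B,$$

whatever the potential. A large $\ell$ needs no additional MD steps in Eq. (11), since the displacements are added afterward. Apart from this remainder and sampling noise, the uncertainty in the entropy of that cell is the measured least-squares residual.

## V. CONCLUSION

The absolute entropy of a classical liquid is both the supremum and the infimum of explicit expressions built from averages over its equilibrium positions and forces. The temperature scan, melting point, and latent heat required by Eq. (1) are eliminated, and the mixing entropy is included. Each choice of trial functions comes with its own error interval. Under the conditions of Sec. II C, the range needed for a given accuracy per atom does not grow with the cell. The velocity spectrum also has an exact thermodynamic meaning without phonon eigenstates: it bounds the entropy from below.

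No simulation is reported here, and the residual attainable with a given basis and run length remains to be determined. The constant in Eq. (17) is not optimized, and that equation applies to a density-functional energy only insofar as it satisfies conditions (a)–(c). Equations (11) and (16) do not need these conditions. Nuclear quantum effects, finite-size corrections, and errors of the energy functional lie outside the bounds.
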